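\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb P}
\newcommand\kk{\mathbf k}
\newcommand\oo{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cT{\mathcal T}
\newcommand\sHom{\mathcal H\mathit{om}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Gluing symmetric resolutions\\ and generic fibers of quadric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bini, Kapustka and Kapustka: the generic fiber of a quadric surface bundle over $\PP^2$ with smooth discriminant curve depends only on its cokernel sheaf. The tools are Riemann--Roch on $\PP^1$ and Witt cancellation. As an application of the method, we extend the statement to arbitrary rank and arbitrary discriminant over $\PP^n$.
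\end{abstract}
\maketitle

\section{Introduction}

A \emph{quadric surface bundle} over $\PP^2$ is a flat family $Q\to\PP^2$ of two-dimensional quadrics with smooth general member. Families of quadrics have supplied test cases for rationality questions from the examples of Artin and Mumford \cite{AM} to those of \cite{HPT} and \cite{Sch}. This note concerns a criterion for two such families to be birational over the plane.

The equation of $Q$ is a quadratic form on a vector bundle $\cG$ of rank $4$, with values in some $\oo(\delta)$ (cf.\ \cite[Proposition 1.2]{B1}). Regarded as a symmetric map $q$, it fits into an exact sequence
\begin{equation}\label{res}
0\to\cG(-\delta)\xrightarrow{\ q\ }\cG^\vee\xrightarrow{\ \pi\ }\cL\to0 .
\end{equation}
The zero scheme $C$ of $\det q$ is the \emph{discriminant curve}. Twisting \eqref{res} by a line bundle, or multiplying $q$ by a non-zero constant, does not change $Q$. The class $[\cL]$ of $\cL$ modulo twists by the bundles $\oo(j)$ is the \emph{cokernel} of $Q$. We give a new proof of the following result.

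\begin{thm}[{\cite[Theorem 1.1]{BKK}}]\label{main}
If two quadric surface bundles $Q$, $Q'$ over $\PP^2$ have smooth discriminant curve and equal cokernels, then their generic fibers are isomorphic over the function field of $\PP^2$.
\end{thm}

The proof has two parts. In Theorem \ref{glue} we take the fiber product of the two resolutions over $\cL$, and check that the difference of $q^{-1}$ and $q'^{-1}$ is regular and non-degenerate on it at every point of $\PP^2$. In \S\ref{proofmain} we join the generic point of $\PP^2$ to a closed point by a rational curve. Counting sections on this curve shows that the difference is hyperbolic, so $q$ and $q'$ are generically isometric.

We know of two earlier proofs. The one in \cite{BKK} passes to the Brauer class of the even Clifford algebra on the discriminant double cover. It determines this class from the Artin--Mumford sequence and a residue computation based on \cite{IOOV}, and then recovers the quadric from the classification of quadric surfaces by their Clifford data \cite{APS}. Kuznetsov \cite[Theorem 1.3 and Proposition 1.1]{Kuz} develops hyperbolic extensions and a theory of resolutions with cohomology vanishing. From these he obtains the finer result, not addressed here, that $Q$ and $Q'$ are connected by quadric reductions and their inverses. Our proof uses neither theory.

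Its ingredients are classical, and our contribution is to observe that they suffice. The fiber product imitates the gluing of two integral lattices along their discriminant forms \cite[\S1]{Nik}. The form on $\cL$ appears in both earlier proofs, and the rescaling in Step~0 is that of \cite[Remark 1.4]{Kuz}. Lemma \ref{line} is a weak form of results of Harder and Knebusch on forms over the line \cite[\S13]{Kne}; see also \cite{GHKS}, and \cite{Ara} for projective spaces. We prove it directly, borrowing from Mumford \cite{Mum} the idea that global sections give a maximal isotropic subspace.

The smoothness of $C$ serves only to match the two forms on $\cL$. In Section \ref{general}, which is not needed for Theorem \ref{main}, we match them without it and obtain the following.

\begin{prop}\label{all}
Let $n\ge2$, and let $q\colon\cG(-\delta)\to\cG^\vee$ and $q'\colon\cF(-\delta')\to\cF^\vee$ be injective symmetric maps, where $\cG$ and $\cF$ are vector bundles of the same rank on $\PP^n$. If the cokernels of $q$ and $q'$ are isomorphic up to twist, then $q$ and $q'$ define isomorphic quadrics over the function field of $\PP^n$.
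\end{prop}

The closest earlier statement is \cite[Corollary 1.5(4)]{Kuz}. It assumes that the isomorphism of cokernels respects their self-dualities, and it imposes a parity condition when $4\mid n$ and $\delta$ is odd.

As in \cite{BKK}, the ground field $\kk$ is algebraically closed and $\operatorname{char}\kk\ne2$.

\section{A unimodular form from two resolutions of one sheaf}\label{proof}

All forms are symmetric and bilinear. A form on a vector bundle, with values in a line bundle, is \emph{unimodular} if it is non-degenerate on every fiber. A non-degenerate form over a field is \emph{hyperbolic} if it vanishes identically on a subspace of half the dimension. We use two textbook facts, valid over any field $K$ of characteristic not $2$.

\begin{itemize}
\item[(RR)] \emph{Riemann--Roch.} A vector bundle $\cN$ on $\PP^1_K$ satisfies
\[
h^0(\cN)-h^0(\cN^\vee(-2))=\deg\cN+\rk\cN .
\]
\item[(W)] \emph{Witt cancellation.} If $a$, $a'$ are non-degenerate forms of equal dimension over $K$ and $a\perp-a'$ is hyperbolic, then $a\simeq a'$. (Both $a\perp-a'$ and $a'\perp-a'$ are sums of hyperbolic planes, and one cancels $-a'$; see \cite[I.3.4 and I.4.2]{Lam}.)
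\end{itemize}

Consider a sequence \eqref{res}. In local trivializations of $\cG$ and $\oo(1)$, the map $q$ is a symmetric matrix. For local sections $u,v$ of $\cG^\vee$ put
\[
q^{-1}(u,v)=u^Tq^{-1}v .
\]
This is a rational section of $\oo(-\delta)$, independent of the trivializations. The following description of its pole is well known (cf.\ \cite{B2} and \cite[Lemma 2.1]{BKK}).

\begin{lem}\label{pole}
Suppose that $C$ is smooth, with equation $f$ of degree $e$. Then $\cL$ is a line bundle on $C$, the form $fq^{-1}$ is regular, and there is an isomorphism $\lambda\colon\cL^{\otimes2}\to\oo_C(e-\delta)$ such that
\begin{equation}\label{lambda}
\bigl(fq^{-1}(u,v)\bigr)\big|_C=\lambda(\pi u\otimes\pi v).
\end{equation}
\end{lem}

\begin{proof}
Away from $C$ the map $q$ is invertible. Let $(R,\mathfrak m)$ be the local ring of $\PP^2$ at a closed point of $C$. The corank of $q$ modulo $\mathfrak m$ is one, since otherwise $\det q\in\mathfrak m^2$. By Gram--Schmidt, in a suitable basis $q=\diag(a_1,a_2,a_3,a_4f)$ with units $a_i\in R$. So the stalk of $\cL$ is $R/(f)$, with $\pi u=u_4\bmod f$. Moreover $fq^{-1}$ has entries in $R$, and
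\[
fq^{-1}(u,v)\equiv a_4^{-1}u_4v_4\pmod f .
\]
Hence \eqref{lambda} defines a map $\lambda$, and this map is an isomorphism.
\end{proof}

The intermediate result is that the poles of two such forms cancel.

\begin{thm}\label{glue}
Let $Q$ and $Q'$ be as in Theorem \ref{main}. They can be defined by maps $q\colon\cG(-\delta)\to\cG^\vee$ and $q'\colon\cF(-\delta)\to\cF^\vee$ such that $q^{-1}\perp-q'^{-1}$ is the generic fiber of a unimodular form $b\colon\cM\times\cM\to\oo(-\delta)$ on $\PP^2$.
\end{thm}

\subsection{The proof of Theorem \ref{glue}}

\subsubsection*{\bf Step 0. Matching the poles}
After a twist, the two resolutions end in the same sheaf:
\[
0\to\cG(-\delta)\xrightarrow{q}\cG^\vee\xrightarrow{\pi}\cL\to0,\qquad
0\to\cF(-\delta')\xrightarrow{q'}\cF^\vee\xrightarrow{\pi'}\cL\to0 .
\]
The support $C$ of $\cL$ is the discriminant curve of both. Lemma \ref{pole} gives isomorphisms $\lambda$ and $\lambda'$ from $\cL^{\otimes2}$ to $\oo_C(e-\delta)$ and $\oo_C(e-\delta')$. Comparing degrees, we get $\delta=\delta'$. Since $H^0(\oo_C)=\kk$, we have $\lambda'=c\lambda$ for some $c\in\kk^*$. Replacing $q'$ by $cq'$ makes $\lambda'=\lambda$.

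\subsubsection*{\bf Step 1. The glued form is regular}
Define
\[
\cM=\{(u,u')\in\cG^\vee\oplus\cF^\vee:\ \pi u=\pi'u'\},\qquad
b\bigl((u,u'),(v,v')\bigr)=q^{-1}(u,v)-q'^{-1}(u',v').
\]
By Lemma \ref{pole} and Step 0, the form $fb$ on $\cM$ is regular and vanishes along $C$. So $b$ is regular, with values in $\oo(-\delta)$. Away from $C$ we have $\cM=\cG^\vee\oplus\cF^\vee$, so the generic fiber of $b$ is $q^{-1}\perp-q'^{-1}$.

\subsubsection*{\bf Step 2. The glued form is unimodular}
Work over the local ring of a point of $\PP^2$. There $\cG^\vee$ is free, so we can choose $T\colon\cG^\vee\to\cF^\vee$ with $\pi'T=\pi$. A pair $(u,u')$ lies in $\cM$ exactly when $u'-Tu$ lies in the image of $q'$. Thus $\cM$ is free, with basis the columns of
\[
P=\begin{pmatrix}1&0\\T&q'\end{pmatrix}.
\]
In this basis
\begin{equation}\label{det}
\det b=(\det P)^2\det(q^{-1})\det(-q'^{-1})=\pm\frac{\det q'}{\det q}.
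\end{equation}
This is a unit, because numerator and denominator are both local equations of $C$.\qed

\subsection{The proof of Theorem \ref{main}}\label{proofmain}
We first compare two fibers of a unimodular form on a line.

\begin{lem}\label{line}
Let $K$ be a field of characteristic not $2$, and let $\beta\colon\cN\times\cN\to\oo$ be a unimodular form on $\PP^1_K$. Then its fibers $\beta_0$ and $\beta_\infty$ at $0$ and $\infty$ are isometric over $K$.
\end{lem}

\begin{proof}
Let $V$ be the image of the evaluation map $H^0(\cN)\to\cN|_0\oplus\cN|_\infty$, whose kernel is $H^0(\cN(-2))$. For global sections $u,v$ the function $\beta(u,v)$ is constant. Hence $\beta_0\perp-\beta_\infty$ vanishes on $V$. As $\cN\simeq\cN^\vee$, we have $\deg\cN=0$, and (RR) gives
\[
\dim V=h^0(\cN)-h^0(\cN(-2))=\rk\cN .
\]
So $\beta_0\perp-\beta_\infty$ is hyperbolic, and (W) applies.
\end{proof}

Now take $(\cM,b)$ from Theorem \ref{glue}, and let $K=\kk(x,y)$ be the function field of $\PP^2$. Consider the morphism of $\kk$-schemes
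\[
\gamma\colon\PP^1_K\to\PP^2,\qquad(s:t)\mapsto(xs^2:ys^2:s^2+t^2).
\]
It sends $\infty=(1:0)$ to the generic point $(x:y:1)$, and $0=(0:1)$ to the closed point $p=(0:0:1)$. The squares ensure that $\gamma^*\oo(-\delta)=\oo(-2\delta)$. So $b$ induces a unimodular form $\beta$ on $\cN=(\gamma^*\cM)(\delta)$ with values in $\oo$. Up to non-zero scalars coming from trivializations,
\[
\beta_\infty=q^{-1}\perp-q'^{-1},\qquad\beta_0=b|_p\otimes_\kk K .
\]
The form $b|_p$ is non-degenerate of even dimension over the algebraically closed field $\kk$, so it is hyperbolic. By Lemma \ref{line}, the form $q^{-1}\perp-q'^{-1}$ is hyperbolic over $K$, and by (W) we get $q^{-1}\simeq q'^{-1}$. An invertible symmetric matrix is congruent to its inverse, since $q^Tq^{-1}q=q$. Therefore $q\simeq q'$ over $K$, and the generic fibers of $Q$ and $Q'$ are isomorphic.\qed

\begin{rem}
The equality of the ranks was used only in the final application of (W). For two resolutions of arbitrary even ranks, the same proof shows that the forms $q$ and $q'$, normalized as in Step 0, are Witt equivalent over $K$. In particular their Clifford invariants agree. So the equality of Brauer classes in \cite[Theorem 2.3]{BKK} is also a consequence of the argument.
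\end{rem}

\section{Application to arbitrary discriminants -- Proof of Proposition \ref{all}}\label{general}

Let $K=\kk(x_1,\dots,x_n)$ be the function field of $\PP^n$, and let $r$ be the common rank. Use the curve $\gamma(s:t)=(x_1s^2:\dots:x_ns^2:s^2+t^2)$ as in \S\ref{proofmain}. Lemma \ref{line} then shows that the generic fiber of any unimodular form on $\PP^n$ is, up to a scalar, defined over $\kk$, hence a multiple of a sum of squares. This settles the case where the cokernels are zero. We may therefore assume, after a twist, that $q$ and $q'$ have the same cokernel $\cL\ne0$, with projections $\pi$ and $\pi'$.

The next lemma replaces Step 0. Its square root argument is the classical one for symmetric matrices and determinantal representations (cf.\ \cite[\S5]{KV}).

\begin{lem}\label{root}
We have $\delta=\delta'$. After composing $\pi'$ with an automorphism of $\cL$, the section $q^{-1}(u,v)-q'^{-1}(u',v')$ is regular whenever $\pi u=\pi'u'$ and $\pi v=\pi'v'$.
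\end{lem}

\begin{proof}
Let $\cT$ be the sheaf of rational functions modulo regular ones. The class of $q^{-1}(u,v)$ in $\cT(-\delta)$ depends only on $\pi u$ and $\pi v$. This defines a symmetric pairing $\mu\colon\cL\times\cL\to\cT(-\delta)$, and $q'$ defines $\mu'$ in the same way.

The pairing $\mu$ identifies $\cL$ with $\sHom(\cL,\cT(-\delta))$. Indeed, over a local ring $R$ of $\PP^n$, a homomorphism $R^r/qR^r\to K/R$ has the form $v\mapsto w^Tv$, where $w\in K^r$ is unique modulo $R^r$ and $qw\in R^r$. Equivalently, $w=q^{-1}u$ with $u\in R^r$ unique modulo $qR^r$. The same holds for $\mu'$, so
\[
\cL(\delta)\simeq\sHom(\cL,\cT)\simeq\cL(\delta').
\]
The support of $\cL$ is a hypersurface, so its Hilbert polynomial has degree $n-1\ge1$. This forces $\delta=\delta'$.

It follows that $\mu'(l,m)=\mu(\alpha l,m)$ for an automorphism $\alpha$ of $\cL$. Since both pairings are symmetric, $\alpha$ is self-adjoint for $\mu$. As $\End(\cL)$ is finite-dimensional, $\kk[\alpha]$ is a product of rings $\kk[z]/(z-c)^j$ with $c\in\kk^*$, where $z$ is the image of $\alpha$. In each factor $z$ is a square, by Hensel's lemma. So $\alpha=\sigma^2$ for some $\sigma\in\kk[\alpha]$. This $\sigma$ is invertible and self-adjoint, whence $\mu'(l,m)=\mu(\sigma l,\sigma m)$. Replacing $\pi'$ by $\sigma\pi'$ makes $\mu'=\mu$, which is the assertion.
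\end{proof}

Define $(\cM,b)$ as in Step 1. By Lemma \ref{root}, the form $b$ is regular. The computation of Step 2 shows that $\cM$ is locally free and that \eqref{det} holds, so $\det q'/\det q$ is regular. Exchanging $q$ and $q'$ shows that its inverse is regular too. Thus $b$ is unimodular of rank $2r$, and the argument of \S\ref{proofmain} gives $q\simeq q'$ over $K$.\qed

\end{document}
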